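\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\kd}{\mathfrak{d}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sN}{\mathscr{N}}

\title{Weil's formula and the least prime which does not split completely}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an extension $K/F$ of number fields, Zaman gave a field-uniform bound for the least norm of a degree one prime of $F$ that fails to split completely in $K$. We give a short proof of his theorem from Weil's explicit formula. It uses neither the effective Chebotarev density theorem, nor the convexity bound, nor Heath-Brown's form of Jensen's formula. It also improves the dependence on $F$ and, when ramified primes are allowed, removes the $\epsilon$ from the exponent.
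\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
Throughout, $K/F$ is an extension of number fields with $n=[K:F]\geq 2$. We write $n_L$ and $D_L$ for the degree and absolute discriminant of a number field $L$, and $\sP(F)$ for the set of prime ideals of $F$ of degree $1$ over $\Q$. We study
\begin{align*}
\mathsf{P}_*(K/F)&=\min\{\N\kp : \kp\in\sP(F) \text{ is not completely split in } K\},\\
\mathsf{P}(K/F)&=\min\{\N\kp : \kp\in\sP(F) \text{ is unramified and not completely split in } K\}.
\end{align*}

For quadratic $K/\Q$ this is the problem of the least quadratic nonresidue. For Galois extensions, V.~K.~Murty \cite{Mu} showed that the Generalized Riemann Hypothesis gives $\mathsf{P}(K/F)\ll(n^{-1}\log D_K)^2$. Unconditionally, and over $\Q$, Vaaler and Voloch \cite{VV} obtained the exponent $1/(2(n-1))$ of $D_K$, and X.~Li \cite{Li} obtained an exponent asymptotic to $1/(4n)$. Murty and Patankar \cite{MP} treated Galois extensions of an arbitrary base field. Zaman \cite{Za} improved both of the last two results. He proved that
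\begin{equation}\label{eq:Zaman}
\mathsf{P}_*(K/F)\leq C_F\,D_K^{\frac{1+\epsilon}{4A(n-1)}},\qquad C_F=e^{O(n_F(\log D_F)^2)}+e^{O(B_F)},
\end{equation}
and that the same bound holds for $\mathsf{P}(K/F)$ when $K/F$ is Galois. The quantities $A$ and $B_F$ are defined below, and the implied constants depend on $\epsilon$ and on the polynomial defining $A$.

Zaman's proof compares two estimates for a weighted sum over primes. The lower bound comes from the effective Chebotarev density theorem \cite{LO}. The upper bound starts from an inequality for $\zeta_K'/\zeta_K$ that is obtained, following Heath-Brown \cite{HB} and Li, from a Jensen formula and the convexity bound. Higher derivatives are then added, with zeros near to and far from $1$ treated separately.

More recently, Cho, Lemke Oliver and Zaman \cite{CLZ} bounded the least prime with a given cycle type without using zeros, with constants depending on the degree. A preprint of Liu \cite{Liu}, following \cite{OAI}, announces a zero-free half-plane for all Dedekind zeta functions. Such a half-plane leads to bounds polynomial in $\log D_K$, but it lies much deeper than \eqref{eq:Zaman}. We use none of these results.

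\subsection{Results}
Our aim is a short proof of Zaman's theorem. As in \cite{Za}, call $P(x)=\sum_{k=1}^d a_kx^k$ \emph{admissible} if $a_1=1$, every $a_k\geq0$, and $\Re P(1/z)\geq0$ whenever $\Re z\geq1$. For such $P$, put
\begin{equation}\label{eq:A}
A=A(n,P)=\sup_{\lambda>0}\frac1\lambda\Big(P(1)-\frac{n}{n-1}e^{-\lambda}\sum_{k=1}^d a_k\sum_{j=0}^{k-1}\frac{\lambda^j}{j!}\Big).
\end{equation}
Let $\beta_F$ be the largest zero of $\zeta_F$ in $[\frac12,1)$, or $\frac12$ if there is none, and put
\[
\sL=\log(16D_F),\qquad E_F=\frac{1}{1-\beta_F}+\sL\log\sL .
\]

\begin{thm}\label{thm:1}
Let $P$ be admissible, $A=A(n,P)$ and $\epsilon>0$. Then
\begin{enumerate}[\upshape(i)]
\item $\mathsf{P}_*(K/F)\leq e^{O_P(E_F)}\,D_K^{\frac{1}{4A(n-1)}}$;
\item $\mathsf{P}(K/F)\leq e^{O_{\epsilon,P}(E_F)}\,D_K^{\frac{1+\epsilon}{4A(n-1)}}$ if $K/F$ is Galois;
\item $\mathsf{P}(K/F)\leq e^{O_{\epsilon,P}(E_F)}\,n^{2/A}\,D_K^{\frac{1+\epsilon}{4A(n-1)}}$ in general.
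\end{enumerate}
\end{thm}

\begin{rems*}\leavevmode
\begin{itemize}
\item Let $N_F=16$ if $F$ is reached from $\Q$ by a tower of normal extensions, and $N_F=4\cdot n_F!$ otherwise. Stark \cite[Theorem 1$'$]{St} proved that
\begin{equation}\label{eq:B}
(1-\beta_F)^{-1}\ll B_F:=\max\{N_F\log D_F,\ D_F^{1/n_F}\}.
\end{equation}
Hence $E_F\ll(\log D_F)^2+B_F$, and $e^{O(E_F)}$ may be replaced by $C_F$. So (i) and (ii) contain \cite[Theorem 1.1]{Za}. Part (iii) contains the non-Galois bound in the remark following it, since $Cn^{2/A}\leq C^3+n^{3/A}$ and $P(1)\geq1$. As in \cite{Za}, Stark's bound serves only to express the result in terms of $B_F$.
\item In \cite[(1.5)]{Za}, $B_F$ is printed with a minimum in place of the maximum. We read this as a misprint. The only property of $B_F$ used there is $\beta_F<1-1/B_F$, quoted from Stark, whose theorem gives the maximum; compare \cite[Section 4]{MP}. Theorem~\ref{thm:1} gives \eqref{eq:Zaman} for \emph{any} $B_F$ with that property.
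\end{itemize}
\end{rems*}

Since $E_\Q\ll1$, the case $F=\Q$ reads as follows.

\begin{cor}\label{cor:Q}
If $[K:\Q]=n\geq2$, then some prime $p\ll_P D_K^{1/(4A(n-1))}$ does not split completely in $K$. If $K/\Q$ is Galois, then some unramified prime $p\ll_{\epsilon,P}D_K^{(1+\epsilon)/(4A(n-1))}$ does not split completely in $K$.
\end{cor}

We keep the comparison of prime sums used in \cite{Li,MP,Za}, and the weights of \cite{HB,Za}. The simplification is that both estimates come directly from Weil's formula. For the upper bound we divide the weight by $\cosh(t/2)$. Every zero of $\zeta_K$ then contributes with the right sign and can be discarded, and the constant $\frac14$ appears exactly. This device is due to Odlyzko and Poitou, in their work on discriminant bounds \cite{Od,Po}; we have not seen it applied to the present problem. For the lower bound, an estimate of Mertens type can replace the prime ideal theorem. We prove one with the weight that Ihara \cite{Ih} used for Euler--Kronecker constants, bounding the sum over zeros by a variant of Stark's argument \cite[Lemma 3]{St}.

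Section~\ref{sec:count} proves the Mertens estimate for $F$, and Section~\ref{sec:poly} proves the inequality for $K$. Section~\ref{sec:proof} combines them. Section~\ref{sec:weights}, which is not needed for the proof, gives numerical values of $A$.

\subsection*{Notation}
Implied constants are effective, and absolute unless a subscript says otherwise. The symbol $\N$ denotes the absolute norm. We write $-\zeta_L'/\zeta_L(s)=\sum_{m\geq2}\Lambda_L(m)m^{-s}$, so that $0\leq\Lambda_L(m)\leq n_L\Lambda(m)$. Sums over $\rho$ run over the zeros of $\zeta_L$ in $0<\Re s<1$, with multiplicity. These zeros are permuted by $\rho\mapsto\bar\rho$ and by $\rho\mapsto1-\rho$. By Minkowski's bound, $n_F\ll\sL\leq E_F$.

\section{Counting prime ideals}\label{sec:count}

We quote Weil's explicit formula in Poitou's form \cite{We,Po}, as stated in \cite[Section 2]{BF}. Let $g:\R\to\R$ be even and continuous. Suppose that, on $[0,\infty)$, the function $(g(0)-g(t))/t$ has bounded variation, and that $g(t)e^{(1/2+c)t}$ is integrable and of bounded variation for some $c>0$. Put
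\[
\Phi(s)=2\int_0^\infty g(t)\cosh\big((s-\tfrac12)t\big)\,dt .
\]
Then, for every number field $L$,
\begin{equation}\label{eq:Weil}
\sum_\rho\Phi(\rho)+2\sum_{m}\frac{\Lambda_L(m)}{\sqrt m}\,g(\log m)=2\Phi(1)+g(0)\log D_L+W_L(g).
\end{equation}
The zeros are summed over $|\operatorname{Im}\rho|<T$ with $T\to\infty$. If $r_L$ is the number of real places and $\gamma$ is Euler's constant, the last term is
\[
W_L(g)=\int_0^\infty\big(g(0)-g(t)\big)\Big(\frac{n_L}{2\sinh\frac t2}+\frac{r_L}{2\cosh\frac t2}\Big)dt-g(0)\Big(n_L(\gamma+\log8\pi)+\frac{\pi r_L}{2}\Big).
\]
We use three test functions. Each is piecewise smooth, and $g$ and $g'$ decay like $e^{-bt}$ for some $b>\frac12$, so the hypotheses hold. Each also has $0\leq g(0)\leq1$, so that
\[
W_L(g)\ll n_L(1+\sup|g'|).
\]

\begin{lem}\label{lem:zeros}
The zeros of $\zeta_F$ satisfy $\sum_\rho|\rho(1-\rho)|^{-1}\ll E_F$.
\end{lem}

\begin{proof}
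For $0<u\leq1$, take $g(t)=e^{-(1/2+u)|t|}$, so that $\Phi(s)=(u+s)^{-1}+(u+1-s)^{-1}$. Dropping the sum over $m$ in \eqref{eq:Weil} gives
\begin{equation}\label{eq:Stark}
\sum_\rho\frac{u}{(u+|\rho|)^2}\leq\sum_\rho\Re\frac1{u+\rho}\leq\frac1u+C\sL
\end{equation}
with an absolute constant $C\geq1$. At $u=1/(2C\sL)$ the right side is $3/(2u)$, while a zero with $|\rho|\leq u/10$ contributes more than $3/(4u)$ to the left. So there is at most one such zero. It must then be real, and hence at least $1-\beta_F$. Thus every zero has $|\rho|\geq1/H$, where $H=(1-\beta_F)^{-1}+20C\sL$.

Now divide \eqref{eq:Stark} by $u$ and integrate over $1/H\leq u\leq1$:
\[
\frac14\sum_\rho\frac1{|\rho|(1+|\rho|)}\leq\sum_\rho\frac{1-1/H}{(1/H+|\rho|)(1+|\rho|)}\leq H+C\sL\log H\ll E_F,
\]
because $\log H\leq\log\sL+H/\sL$. If $\Re\rho\leq\frac12$ then $1+|\rho|\leq3|1-\rho|$, and the remaining zeros are covered by $\rho\mapsto1-\rho$.
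\end{proof}

\begin{lem}\label{lem:Mertens}
Put $w(\kp)=\log\N\kp/(\N\kp+1)$. For all $x\geq1$,
\[
M(x):=\sum_{\kp\in\sP(F),\ \N\kp\leq x}w(\kp)=\log x+O(E_F).
\]
\end{lem}

\begin{proof}
Take $g(t)=\max\{0,\ e^{-|t|/2}-x^{-1}e^{|t|/2}\}$, for which $|g'|\leq1$. Direct integration gives
\[
\Phi(s)=\frac{(1-x^{-s})(1-x^{s-1})}{s(1-s)},\qquad \Phi(1)=\Big(1-\frac1x\Big)\log x .
\]
Thus $|\Phi(\rho)|\leq4/|\rho(1-\rho)|$, and \eqref{eq:Weil} and Lemma~\ref{lem:zeros} give
\[
\sum_{m\leq x}\Lambda_F(m)\Big(\frac1m-\frac1x\Big)=\log x+O(E_F).
\]
Recall that $\Lambda_F\leq n_F\Lambda$ and $\sum_{m\leq x}\Lambda(m)\ll x$. The left side therefore changes by $O(n_F)$ when we drop the term $1/x$, discard the $m$ that are not prime, and replace $1/m$ by $1/(m+1)$. What remains is $M(x)$.
\end{proof}

\begin{lem}\label{lem:ram}
Let $R$ be the sum of $\log\N\kp$ over the prime ideals of $F$ that ramify in $K$. Then $R\leq\log D_K$, and $R\leq\frac2n\log D_K$ if $K/F$ is Galois.
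\end{lem}

\begin{proof}
Every ramified $\kp$ divides the relative discriminant $\kd_{K/F}$, whose norm divides $D_K$. If $K/F$ is Galois and $\kp$ has ramification index $e\geq2$, then by Dedekind's theorem on the different, $\kp$ divides $\kd_{K/F}$ at least $n(1-1/e)\geq n/2$ times.
\end{proof}

\section{An explicit inequality without zeros}\label{sec:poly}

To an admissible polynomial $P$ we attach the weight
\[
f(t)=e^{-t}\sum_{k=1}^d a_k\frac{t^{k-1}}{(k-1)!}\qquad(t\geq0).
\]
Clearly $f\geq0$, $f(0)=1$, and $f(t),f'(t)\ll_P e^{-t/2}$. Admissibility gives
\begin{equation}\label{eq:pos}
\int_0^\infty f(t)\cos(yt)\,dt=\Re P\Big(\frac1{1+iy}\Big)\geq0\qquad(y\in\R).
\end{equation}
This transform is integrable in $y$, so Fourier inversion shows that $f(t)\leq f(0)=1$.

\begin{prop}\label{prop:upper}
For every $\delta>0$,
\[
\sum_m\frac{\Lambda_K(m)}{m+1}f(\delta\log m)\leq\frac14\log D_K+\frac1\delta\int_0^\infty f(t)\,dt+O_P\big((1+\delta)n_K\big).
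\]
\end{prop}

\begin{proof}
Take $g(t)=f(\delta|t|)/\cosh(t/2)$, so that $g(0)=1$, $g'\ll_P1+\delta$, and
\[
\Phi(s)=2\int_0^\infty f(\delta t)\,\frac{\cosh((s-\frac12)t)}{\cosh(t/2)}\,dt .
\]
This function is holomorphic and bounded on the strip $0\leq\Re s\leq1$. For $s=iy$ or $s=1+iy$, the quotient in the integrand has real part $\cos(yt)$. So $\Re\Phi\geq0$ on both edges of the strip, by \eqref{eq:pos}. The Phragm\'en--Lindel\"of principle, applied to $e^{-\Phi}$, gives $\Re\Phi\geq0$ throughout the strip. Hence the sum over zeros in \eqref{eq:Weil} is nonnegative and may be dropped. Since
\[
\frac{2g(\log m)}{\sqrt m}=\frac{4f(\delta\log m)}{m+1}\qquad\text{and}\qquad 2\Phi(1)=\frac4\delta\int_0^\infty f(t)\,dt,
\]
the result follows on dividing by $4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:proof}

Since $\int_0^\infty f=P(1)$ and $\int_\lambda^\infty f=e^{-\lambda}\sum_ka_k\sum_{j<k}\lambda^j/j!$, definition \eqref{eq:A} says that
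\begin{equation}\label{eq:Af}
A=\sup_{\lambda>0}a(\lambda),\qquad a(\lambda)=\frac1{(n-1)\lambda}\Big(n\int_0^\lambda f-\int_0^\infty f\Big).
\end{equation}
The function $a(\lambda)$ increases with $n$, tends to $-\infty$ as $\lambda\to0$, is positive for large $\lambda$, and is at most $P(1)/\lambda$. So $A\geq A(2,P)>0$, and the supremum is attained at some $\lambda\leq P(1)/A(2,P)$.

Theorem~\ref{thm:1} follows from a lower bound for the weighted number of non-split primes.

\begin{thm}\label{thm:main}
For $X\geq2$, let $\sN(X)$ be the set of $\kp\in\sP(F)$ with $\N\kp\leq X$ that do not split completely in $K$. For every admissible $P$,
\[
A\log X\leq\frac{\log D_K}{4(n-1)}+\frac n{n-1}\sum_{\kp\in\sN(X)}w(\kp)+O_P(E_F).
\]
\end{thm}

\subsection{Deduction of Theorem~\ref{thm:1}}
If $\sN(X)$ is empty, Theorem~\ref{thm:main} bounds $X$ by the right side of (i). This proves (i).

Suppose next that every prime in $\sN(X)$ ramifies in $K$. Separate the primes of norm at most $1+R$ from the others. By Lemma~\ref{lem:Mertens},
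\begin{equation}\label{eq:ram}
\sum_{\kp\in\sP(F)\text{ ramified in }K}w(\kp)\leq M(1+R)+\frac R{1+R}\leq\log(1+R)+O(E_F).
\end{equation}
Theorem~\ref{thm:main} now gives
\[
A\log X\leq\frac{\log D_K}{4(n-1)}+2\log(1+R)+O_P(E_F).
\]
Put $y=n^{-1}\log D_K$. By Lemma~\ref{lem:ram}, we have $1+R\leq2(1+y)$ in the Galois case and $1+R\leq n(1+y)$ in general. Since $2\log(1+y)\leq\epsilon y/4+O_\epsilon(1)$ and $A\gg_P1$, parts (ii) and (iii) follow. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $\lambda\ll_P1$ with $a(\lambda)=A$, and put $\delta=\lambda/\log X\ll_P1$. Since $\int_0^\infty|f'|\ll_P1$, Lemma~\ref{lem:Mertens} and partial summation give
\[
\sum_{\kp\in\sP(F),\ \N\kp\leq X}w(\kp)f(\delta\log\N\kp)=\frac1\delta\int_0^\lambda f+O_P(E_F).
\]
Every $\kp$ in this sum that is not in $\sN(X)$ lies below $n$ primes of $K$ of the same norm. As $0\leq f\leq1$, it follows that
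\[
\sum_m\frac{\Lambda_K(m)}{m+1}f(\delta\log m)\geq\frac n\delta\int_0^\lambda f-n\sum_{\kp\in\sN(X)}w(\kp)-O_P(nE_F).
\]
Compare this with Proposition~\ref{prop:upper}, noting that $n_K=n\,n_F\ll nE_F$. We obtain
\[
\frac1\delta\Big(n\int_0^\lambda f-\int_0^\infty f\Big)\leq\frac14\log D_K+n\sum_{\kp\in\sN(X)}w(\kp)+O_P(nE_F).
\]
By \eqref{eq:Af}, the left side equals $(n-1)A\log X$. Divide by $n-1$. \qed

\begin{rem*}
Theorem~\ref{thm:main} also contains \cite[Theorem 4.1]{Za}, where splitting is assumed only for norms in $(Y,X]$. The primes of norm at most $Y$ have total weight $\log Y+O(E_F)$. The larger ramified primes are handled by \eqref{eq:ram} in the Galois case. In the other case their weight is at most $Y^{-1}\log D_K$, and $Y/n$ is assumed there to be large. Finally, the lower bound imposed there on $Y$ makes the term $O(E_F)$ at most $\epsilon A\log Y+O_{\epsilon,P}(1)$.
\end{rem*}

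\section{Weights with large values}\label{sec:weights}

Formula \eqref{eq:Af} makes $A$ easy to estimate. The admissible polynomial $x+x^2$ has weight $f(t)=(1+t)e^{-t}\geq1-t^2/2$. Taking $\lambda=(6/n)^{1/3}$ recovers Zaman's bound
\[
A\geq\frac{n-1}{n}A\geq1-\frac{\lambda^2}6-\frac2{n\lambda}\geq1-2n^{-2/3}.
\]

Our proof does not need $f$ to come from a polynomial. It uses only that $f$ is smooth and nonnegative on $[0,\infty)$, that $f(0)=1$, that $f$ and $f'$ decay exponentially, and that the cosine transform of $f$ is nonnegative and integrable. The Gaussian $f(t)=e^{-t^2}$ has these properties. So Theorem~\ref{thm:1} also holds with
\[
A=\frac{\sqrt\pi}2\,\sup_{\lambda>0}\frac{n\operatorname{erf}(\lambda)-1}{(n-1)\lambda}.
\]
For $n=2$, the choice $\lambda=1.1$ gives $4A>2.450$. For $n=5$, the choice $\lambda=0.7$ gives $4A>3.024$. The corresponding values in \cite[Table 1]{Za}, found with a polynomial of degree $100$, are $2.444$ and $3.021$.

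\end{document}
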